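\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\claim}[2]{\par\medskip\noindent(#1) {\em #2}\par\medskip\noindent}
\title{Detecting a long even hole faster}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For fixed $\ell\ge4$, we show how to decide in time $\OO(n^{2\ell+o(\ell)})$ whether an $n$-vertex graph has an induced cycle of even length at least $\ell$. The algorithm of Cook and Seymour takes time $\OO(n^{9\ell+3})$.
\end{abstract}

\section{Introduction}

Graphs are finite and simple, and $|G|$ stands for the number of vertices of $G$. The {\em length} of a path or cycle counts its edges, and the path or cycle is {\em even} or {\em odd} according to its length. An induced cycle of length four or more is a {\em hole}.

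Fix an integer $\ell\ge4$. How quickly can we decide whether $G$ has an even hole of length at least $\ell$? Without the parity condition, time $\OO(|G|^{\ell+1})$ suffices, since we can try to complete each induced path on $\ell-1$ vertices to a hole. Some dependence of the exponent on $\ell$ should be expected, by a W[1]-hardness result of Hajebi reported in~\cite{CS}. Earlier work on holes of prescribed parity includes the following.
\begin{itemize}
\item Conforti, Cornu\'ejols, Kapoor and Vu\v{s}kovi\'c~\cite{CCKV} found the first polynomial-time test for even holes. Among the faster tests are those of Chudnovsky, Kawarabayashi and Seymour~\cite{CKS}, Chang and Lu~\cite{CL}, and Lai, Lu and Thorup~\cite{LLT}, with exponents $31$, $11$ and $9$.
\item Cheong and Lu~\cite{ChL} showed how to find a shortest even hole in time $\OO(|G|^{31})$, and Chiu, Lai and Lu~\cite{CLL} lowered the exponent to $23$.
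\item Chudnovsky, Scott, Seymour and Spirkl~\cite{CSSS} gave a polynomial-time test for odd holes. Chudnovsky, Scott and Seymour~\cite{CSS} extended it to odd holes of length at least $\ell$, with exponent $20\ell+\OO(1)$.
\item Cook and Seymour~\cite{CS} gave a test for even holes of length at least $\ell$, with exponent $9\ell+3$.
\end{itemize}

We reduce the coefficient of $\ell$ in the last result from nine to two.

\begin{theorem}\label{main}
There is an absolute constant $c$ such that, for every even $\ell\ge4$, some algorithm behaves as follows.
\begin{description}
\item[Input:] A graph $G$.
\item[Output:] Whether or not some hole of $G$ is even and has length at least $\ell$.
\item[Running time:] $\OO(|G|^{2\ell+c\ell^{9/10}})$.
\end{description}
\end{theorem}

The gain is for large $\ell$, and we have not tried to optimize the error term. The algorithm of~\cite{CS} begins with some preliminary tests that have exponent $2\ell+\OO(1)$, so the theorem says that the whole problem can be solved with asymptotically the same exponent as those tests. One would like exponent $\ell+\OO(1)$, as for the problem without parity. We have not achieved this, and it remains open.

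Call a hole or path {\em long} if its length is at least $\ell$. Like~\cite{CKS,CS}, we use ``cleaning'': we aim at a shortest long even hole $C$, delete the vertices whose neighbours in $C$ are spread out, and recover $C$ from shortest paths. The expensive part of~\cite{CS} is a separate search for ``long near-prisms''. We make no such search, and proceed as follows.
\begin{itemize}
\item After the preliminary tests there are two obstacles to using shortest paths: ``rungs'', which are paths that form a prism with $C$, and ``big'' vertices. We choose a path $I$ of $C$ such that knowing $I$, and $o(\ell)$ further vertices, lets us destroy all big vertices and all small rungs.
\item Either $I$ has $2\ell+2$ vertices and we can afford to guess it, or it lies between two consecutive neighbours in $C$ of a big vertex $x$. In the second case we guess about $\ell$ vertices next to each of these two neighbours. Everything else takes $o(\ell)$ guesses.
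\item We choose $x$ so that the unknown part of $I$ can be completed to an odd hole in many ways. A parity argument with these holes disposes of the remaining big vertices. The rungs are then arranged like those of a ladder, and we cut the ladder into small cells that can be solved one at a time by brute force.
\end{itemize}

\section{Prospects and guessing}

Throughout, $\ell$ is even. We may assume that $\ell$ exceeds any given absolute constant, since smaller values are covered by~\cite{CS} if $c$ is large enough. Set
\[
t=\lceil \ell^{1/10}\rceil,\qquad s=t^6,\qquad \delta=t^9.
\]
Thus $\ell\le t^{10}$ and $\delta=\OO(\ell^{9/10})$. We write $P^*$ for the interior of a path $P$, and $N[X]$ for the set of vertices in $X$ or with a neighbour in $X$. A vertex {\em touches} $X$ if it has a neighbour in $X$. Two sets are {\em anticomplete} if they are disjoint and no edge joins them. We often identify an induced subgraph with its vertex set.

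We need three configurations from~\cite{CS}, each of which contains a long even hole.
\begin{itemize}
\item A {\em long jewel} is formed by induced paths $Q_1,Q_2,P$ with the same ends, such that $Q_1,Q_2$ have different parity, $P^*$ is anticomplete to $Q_1^*\cup Q_2^*$, and both $P\cup Q_1$ and $P\cup Q_2$ are long. Its {\em order} is $\max(|Q_1|,|Q_2|)$.
\item A {\em long theta} consists of three paths between two nonadjacent vertices, any two of which form a long hole.
\item A {\em long ban-the-bomb} consists of a long hole with three consecutive vertices $v_1,w,v_2$, and a further vertex $u$. The neighbours of $u$ in the hole are $v_1,v_2$, possibly $w$, and exactly one other vertex $x$, and the edge $ux$ lies in two long holes.
\end{itemize}
As in~\cite{CS}, a {\em prospect} is a graph with none of the following as an induced subgraph: a long even hole of length at most $2\ell$, a long jewel of order at most $\ell+1$, a long theta, or a long ban-the-bomb. The next result combines Theorems 2.1, 2.2, 2.4 and 2.5 of~\cite{CS}, the last two of which rest on the three-in-a-tree algorithm~\cite{tree}.

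\begin{theorem}[Cook and Seymour]\label{prospect}
Whether $G$ is a prospect can be decided in time $\OO(|G|^{2\ell+3})$.
\end{theorem}

We also break ties as in~\cite{CS}. Give the $i$th edge of $G$ weight $1+2^{-i}$. Then distinct edge sets have distinct weights, and a set with fewer edges is lighter.

From now until the last section, $G$ is a prospect, and $C$ is its lightest long even hole, of length $L>2\ell+10$. We constantly use that
\[
\text{every long hole lighter than $C$ is odd.}
\]
Vertices not in $C$ are {\em outer}. A hole is shorter than $C$, and hence lighter, if the number of vertices of $C$ that it omits exceeds its number of outer vertices. An {\em arc} is a path of $C$, and distances between vertices of $C$ are measured in $C$.

The {\em attachments} of an outer vertex are its neighbours in $C$. An outer vertex that has attachments is {\em minor} if they lie in an arc of length at most two, and {\em major} otherwise. The {\em foot} of a minor vertex is the shortest arc containing its attachments. To {\em reroute} a path through a vertex $y$ is to replace the subpath between the first and last neighbours of $y$ by the two-edge path through $y$.

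Our algorithm tries all possibilities for a sequence of guesses, and we describe only the run in which every guess is right. The {\em cost} is the number of vertices guessed. An integer between $0$ and $|G|$ counts as one vertex, and a choice among a number of alternatives bounded in terms of $\ell$ is free. The constants implicit in cost bounds are absolute. A vertex of $C$ is {\em known} once it and its position in $C$ have been guessed or computed.

The algorithm deletes outer vertices as it goes, and the vertices not yet deleted are {\em live}. To {\em mark} a vertex of $C$, we guess it and its two neighbours in $C$, unless they are known, and delete all its other neighbours. Marking an arc with $m$ vertices costs at most $m+\OO(1)$, and costs $\OO(1)$ if the arc is known. A {\em workspace} is an induced subgraph on live vertices that the algorithm has computed. It need not contain all of $C$. When a vertex is deleted, it is removed from every workspace.

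\section{Rungs}

Let $Y$ be an induced path of outer vertices, possibly with just one vertex. Suppose that there are two disjoint edges of $C$, called the {\em feet} of $Y$, such that one end of $Y$ is adjacent to both vertices of one foot, the other end is adjacent to both vertices of the other foot, and there are no further edges between $Y$ and $C$. Deleting these two edges from $C$ leaves two arcs, the {\em sides} of $Y$, and each side forms a hole with $Y$. We call $Y$ a {\em rung} if $|Y|<L/4$ and both these holes are long and shorter than $C$. Both are then odd. A rung is {\em small} if $|Y|\le t$.

\begin{lem}\label{chord}
Let $Y$ be an induced path of outer vertices with $2\le|Y|<L/4$, whose ends are minor and whose internal vertices have no attachments. If the feet of its ends are at distance at least $|Y|+2$, then $Y$ is a rung.
\end{lem}

\begin{proof}
Let $A_1,A_2$ be the two minimal arcs joining the feet, where $A_2$ is at least as long as $A_1$. Each $A_i$ forms with $Y$ a hole $H_i$ of length $|E(A_i)|+|Y|+1<L$. The arc $A_2$ is long, so $H_2$ is odd.

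Suppose that $H_1$ is not long. Then $|E(A_1)|\le\ell-4$. The paths $C\setminus A_2^*$ and $H_2\setminus A_2^*$ have different parity and at most $\ell+1$ vertices each, so with $A_2$ they form a forbidden jewel. Hence $H_1$ is long, and therefore odd.

It follows that the lengths of the two feet have the same parity. If both are one, $Y$ is a rung. Suppose that both are even. For each foot of length two, reroute $C$ through the corresponding end of $Y$. The resulting hole forms a long theta with $Y$, unless $|Y|=2$ and both feet have length two. In that case, rerouting through just one end of $Y$ gives a hole that forms a long ban-the-bomb with the other end. This proves Lemma~\ref{chord}.
\end{proof}

Two rungs with pairwise disjoint feet {\em cross} if their feet alternate around $C$.

\begin{lem}\label{tworungs}
Let $Y,Y'$ be anticomplete rungs with pairwise disjoint feet. Then there are two disjoint arcs that pair the feet of $Y$ with the feet of $Y'$, and form with $Y\cup Y'$ an even hole of length less than $\ell$. If $Y,Y'$ cross, these arcs have total length less than $|Y|+|Y'|$.
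\end{lem}

\begin{proof}
Deleting the four edges that are feet leaves arcs $A_1,\dots,A_4$ in cyclic order, of lengths $a_1,\dots,a_4$ with sum $L-4$. Put $p=|Y|+|Y'|$.

If the rungs do not cross, we may assume that $A_2$ is a side of $Y$ and $A_4$ is a side of $Y'$. By the definition of a rung, $a_2-|Y|$ and $a_4-|Y'|$ are even and nonnegative. So the hole on $Y\cup Y'\cup A_1\cup A_3$, which has length $a_1+a_3+p+2$, is even and shorter than $C$. Hence it is not long.

If they cross, we may assume that $a_1+a_2+|Y|$ and $a_2+a_3+|Y'|$ are odd. The holes on $Y\cup Y'\cup A_1\cup A_3$ and $Y\cup Y'\cup A_2\cup A_4$ are then even, and their lengths sum to $L+2p$, which lies strictly between $2\ell$ and $2L$. Each has length less than $\ell$ or at least $L$. So one, say the first, has length less than $\ell$, and the other has length at least $L$. Then $a_1+a_3+p+2\le2p$. This proves Lemma~\ref{tworungs}.
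\end{proof}

To {\em block} a rung $Y$ that has been guessed or computed, we mark its feet and delete all outer vertices in $N[Y]$. This costs $\OO(1)$. Afterwards Lemma~\ref{tworungs} applies to $Y$ and any live rung. In particular, both vertices of each of their feet are within distance $\ell$ of the foot paired with it.

\section{Big vertices}

A major vertex is {\em big} if it is not a one-vertex rung. A {\em gap} of a major vertex $x$ is an arc of length at least two whose ends, and no other vertices, are adjacent to $x$. A gap of length at least $\ell-2$ is odd, since with $x$ it forms a long hole shorter than $C$. The arguments of this section are adapted from Lemmas 6.1, 7.1 and 7.2 of~\cite{CS}, which are proved there for graphs with no long near-prism.

\begin{lem}\label{biggap}
Let $P$ be a long gap of a big vertex $x$, and let $W$ be the other arc with the same ends. Then $W$ is odd, $|W^*|\ge\ell$, and $x$ has an attachment at distance at least two from $P$.
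\end{lem}

\begin{proof}
Since $P$ is odd, so is $W$. Hence $W$, the two-edge path through $x$, and $P$ form a long jewel, and so $|W|\ge\ell+2$. Suppose that the last assertion fails. Then $W$ contains a gap of $x$ of length at least $\ell-1$, which is odd. So $x$ is adjacent to both ends of the path $W^*$ or to neither. In the first case $x$ is a rung, and in the second $C$ and $x$ form a long theta. This proves Lemma~\ref{biggap}.
\end{proof}

\begin{lem}\label{gap}
Let $P$ be a long gap of a big vertex $x$, and let $y\notin N[x]$ be a major vertex touching $P$. Suppose that $y$ touches neither the first $\ell$ nor the last $\ell$ vertices of $P$, nor the two vertices at distance one from $P$. Then the attachments of $y$ in $P$ are the two vertices of an edge.
\end{lem}

\begin{proof}
Let $W$ be as above. If $y$ does not touch $W$, reroute $P$ through $y$. The new path forms long holes with $W$ and with $x$. These have different parity and are shorter than $C$, which is impossible.

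So by Lemma~\ref{biggap} there is an induced $xy$-path $M$ whose interior lies in $C$ and is anticomplete to $P$. If $y$ has just one neighbour $p$ in $P$, then $P\cup M$ is a long theta with ends $x,p$. If its first and last neighbours in $P$ are distinct and nonadjacent, then $P\cup M$ contains a long theta with ends $x,y$. This proves Lemma~\ref{gap}.
\end{proof}

Let $P$ be an arc. A major vertex $y$ {\em sits on} $P$ if its attachments in $P$ form an edge $e(y)$ that contains none of the first $\ell$ or last $\ell$ vertices of $P$. Its {\em ports} are its first and last attachments in the path $C\setminus P$. The two gaps of $y$ with an end in $e(y)$ are long and hence odd. Consequently the subpath of $C\setminus P$ between the ports is odd, and it has length at least three if $y$ is big.

A {\em window} is an arc with at most $2\ell+2$ vertices.

\begin{lem}\label{cover1}
Let $\FF$ be a set of big vertices that sit on an arc $P$. Then there are a set $K\subseteq\FF$ with $|K|\le4$, and at most five windows disjoint from $P$, such that every member of $\FF\setminus N[K]$ touches one of these windows, or touches $e(y)$ for some $y\in K$.
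\end{lem}

\begin{proof}
We choose the members of $K$ and the windows in turn. After each choice we discard the members of $\FF$ that are accounted for, and we stop if none remain. Direct the path $U=C\setminus P$. Choose $y_0\in\FF$ whose first port $w$ is as late as possible, and put $y_0$ in $K$. The first window $\Omega$ consists of the vertices within distance $\ell$ of $w$ along $U$.

\claim{1}{Each remaining $y$ has attachments in $U$ both before and after $\Omega$.}
It has one before $\Omega$, by the choice of $y_0$. Suppose that it has none after $\Omega$. Let $P_0$ be the gap of $y_0$ between $e(y_0)$ and $w$. Both ports of $y$ lie in $P_0^*$, and $e(y)$ either lies in $P_0^*$ or is disjoint from $P_0$. In both cases the subpath of $P_0$ between the first and last neighbours of $y$ is odd and has length at least three. Rerouting $P_0$ through $y$ and adding $y_0$ therefore gives an even hole shorter than $C$. It contains the $\ell$ vertices preceding $w$, a contradiction. This proves (1).

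\medskip
Choose a remaining vertex $y_1$ whose gap $P_1$ containing $\Omega$ is longest, and put $y_1$ in $K$. By (1), $P_1\subseteq U$. For each end of $P_1$, take the window of vertices within distance $\ell$ of it along $U$. Every vertex that now remains touches $P_1$, by the choice of $y_1$, and so sits on $P_1$ by Lemma~\ref{gap}.

Divide the remaining vertices $y$ into two classes, according to the component of $P\setminus V(e(y_1))$ that contains $e(y)$. For each nonempty class, put one member $y_2$ in $K$, and take the window of vertices within distance $\ell$, along $U$, of its two attachments in $P_1$.

Suppose that some $y$ in the same class as $y_2$ still remains. Let $F$ be the induced $yy_2$-path with interior in $P$, and let $D$ be the hole formed by $P_1$ and $y_1$. Each end of $F$ is adjacent to both vertices of an edge of $D$, and there are no other edges between $F$ and $D$. So $D\cup F$ has three holes, and their lengths have even sum. All three are long, by the choice of the windows. All are shorter than $C$, since they have at most three outer vertices and omit the first $\ell$ vertices of $P$. One of them is even, a contradiction. This proves Lemma~\ref{cover1}.
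\end{proof}

\begin{lem}\label{cover2}
Let $I$ be a long arc, and let $\FF$ be a set of big vertices not touching $I$. Then there are a set $K\subseteq\FF$ with $|K|\le5$, and at most eleven windows, such that every member of $\FF\setminus N[K]$ touches one of the windows.
\end{lem}

\begin{proof}
We may assume that $\FF\ne\emptyset$. Choose $x\in\FF$ whose gap $P$ containing $I$ is longest. Every member of $\FF$ touches $P$. Put $x$ in $K$, and take the two windows of radius $\ell$ centred at the ends of $P$. By Lemma~\ref{gap} the members not yet accounted for sit on $P$, and we apply Lemma~\ref{cover1} to them, counting the edges $e(y)$ as windows. This proves Lemma~\ref{cover2}.
\end{proof}

\section{Choosing a gap}

For a set $\FF$ of big vertices, let $\tau(\FF)$ be the least size of a subset of $V(C)$ touched by every member of $\FF$. This function is monotone and subadditive. Discarding the members that touch a set $\Sigma\subseteq V(C)$ lowers it by at most $|\Sigma|$. For an arc $I$, let $\XX(I)$ be the set of big vertices not touching $I$.

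Let $I$ be a long arc, let $x\in\XX(I)$, and let $\Lambda$ be an arc with exactly $\delta$ vertices. We use the following notation.
\begin{itemize}
\item $P$ is the gap of $x$ containing $I$, and $W$ is the other arc with the same ends.
\item $P^\circ$ is obtained from $P$ by deleting its first and last $\ell+2\delta$ vertices, and $I^\circ=I\cap P^\circ$.
\item If $I^\circ\ne\emptyset$, then $R$ is the arc obtained by extending $I^\circ$ by $\ell$ vertices at each end.
\end{itemize}
A {\em guard} is a hole $D$ containing $R$ such that $V(D)\cap V(C)\subseteq P\cup\Lambda$, and such that the set $\partial D$ of outer vertices of $D$ has at most two members, neither touching $I$. It is a guard {\em for} a set $\Sigma$ if no member of $\partial D$ touches $\Sigma$. A guard contains at most $\delta$ vertices of $W^*$. So by Lemma~\ref{biggap} it is shorter than $C$, and hence odd.

The hole formed by $P$ and $x$ is a guard, but $x$ might be adjacent to all of $W$. The next lemma provides guards for every small set, with $P$ fixed in advance.

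\begin{lem}\label{guards}
Let $I$ be a long arc with $\tau(\XX(I))\ge3000\delta$. Then $x$ and $\Lambda$ can be chosen so that either $I^\circ=\emptyset$, or there is a guard for every $\Sigma\subseteq V(C)$ with $|\Sigma|\le2s$.
\end{lem}

\begin{proof}
Number the vertices of $C$ as $c_i$ in order, with indices modulo $L$, so that $I$ runs from $c_0$ to $c_r$. For $u\in\XX(I)$, let the gap of $u$ containing $I$ correspond to the interval $[a(u),b(u)]$, where $a(u)<0$ and $b(u)>r$. The {\em type} of $u$ is the pair
\[
\Bigl(\min\bigl(\lfloor -a(u)/\delta\rfloor,\,t+1\bigr),\ \min\bigl(\lfloor (b(u)-r)/\delta\rfloor,\,t+1\bigr)\Bigr).
\]
There are at most $(t+2)^2$ types, so the set $\XX'$ of vertices of some one type has $\tau(\XX')\ge1500t^7$. Say that $u,v$ are {\em $\Lambda$-linked} if they are equal, or are adjacent, or both touch $\Lambda$.

\claim{1}{There are $x\in\XX'$ and an arc $\Lambda$ with $\delta$ vertices such that, for every $\Sigma\subseteq V(C)$ with $|\Sigma|\le2s$, there are $\Lambda$-linked $u,v\in\XX'$, not touching $\Sigma$, with $a(u)\ge a(x)$ and $b(v)\le b(x)$.}
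Suppose not, and for each $x,\Lambda$ let $\Sigma(x,\Lambda)$ be a set for which this fails. We first show that, for every $\Lambda$, every nonempty $\FF\subseteq\XX'$ can be {\em split}: it has two subsets, each with $\tau$ at least $\tau(\FF)/2-2s$, such that no member of one is $\Lambda$-linked to a member of the other.

Choose $x_1,\dots,x_m\in\FF$ representing the distinct intervals $[a(u),b(u)]$, $u\in\FF$, that are maximal under inclusion. Order them so that both $a(x_j)$ and $b(x_j)$ increase with $j$. Partition $\FF$ into sets $\FF_1,\dots,\FF_m$ so that the interval of each member of $\FF_j$ is contained in that of $x_j$. Take $j$ least with $\tau(\FF_1\cup\dots\cup\FF_j)\ge\tau(\FF)/2$. By subadditivity, $\tau(\FF_j\cup\dots\cup\FF_m)\ge\tau(\FF)/2$ as well. Each $v$ in the first union has $b(v)\le b(x_j)$, and each $u$ in the second has $a(u)\ge a(x_j)$. So discarding from both unions the vertices that touch $\Sigma(x_j,\Lambda)$ gives the required subsets.

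Three rounds of splitting, with any $\Lambda$, give eight pairwise anticomplete subsets of $\XX'$, each with $\tau$ at least $1500t^7/8-4s\ge165t^7$. Apply Lemma~\ref{cover2} to their union. One of the eight sets is disjoint from $K$, and hence from $N[K]$, so all its members touch the windows. The windows can be covered by $33t$ arcs with $\delta$ vertices each. Thus for one such arc $\Lambda$, the set $\FF$ of members of $\XX'$ touching $\Lambda$ has $\tau(\FF)\ge5s$. Splitting $\FF$ with respect to this $\Lambda$ gives two nonempty subsets. But any two members of $\FF$ are $\Lambda$-linked, a contradiction. This proves (1).

\medskip
Take $x,\Lambda$ as in (1), and suppose that $I^\circ\ne\emptyset$. Its first vertex $c_\alpha$ satisfies $\alpha\ge0$ and $\alpha\ge a(x)+\ell+2\delta$. Each $y\in\XX'$ has the same type as $x$, so either $a(y)<a(x)+\delta$ or $a(y)\le-(t+1)\delta\le-\ell-\delta$. In both cases $a(y)\le\alpha-\ell-\delta$. The same reasoning applies at the other end, so all attachments of $y$ are at distance at least $\delta$ from $R$.

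Given $\Sigma$, take $u,v$ as in (1). Let $A$ be empty if $u,v$ are equal or adjacent, and otherwise a minimal subarc of $\Lambda$ touched by both. Then $A\cup\{u,v\}$ is connected and anticomplete to $R$. Moreover $u$ touches the first component of $P\setminus R^*$, and $v$ touches the second. So some induced path in $(P\setminus R^*)\cup A\cup\{u,v\}$ joins the ends of $R$, and with $R$ it forms a guard for $\Sigma$. This proves Lemma~\ref{guards}.
\end{proof}

\section{Cleaning with guards}\label{sec:clean}

In this section and the next, $I,x,\Lambda$ are as in Lemma~\ref{guards}, with $I^\circ\ne\emptyset$, and $x$ has been guessed. Let $W_0$ be the set of vertices of $C$ at distance at least two from $P\cup\Lambda$. We assume the following.
\begin{enumerate}[(A)]
\item Every live big vertex touches $I$, and every live small rung has a foot in $I$. In particular, every live major vertex touches $I$.
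\item The ends of $I$, the vertices of $\Lambda$, and all vertices of $C$ outside $P^\circ\cup W_0$ are marked.
\end{enumerate}
A {\em peg} is a major vertex $y$ that touches none of the vertices listed in (B), and whose attachments in $P$ form an edge $e(y)$ of $I^\circ$. Thus a peg sits on $P$, and its ports lie in $W_0$.

\begin{lem}\label{peg}
Let $y$ be a live major vertex. If $y\notin N[x]$, then $y$ is a peg. The same holds if all attachments of $y$ in $P$ lie in $I^\circ$, and $y\notin N[\partial D]$ for some guard $D$.
\end{lem}

\begin{proof}
The first assertion follows from Lemma~\ref{gap}, (A) and (B). For the second, $y\ne x$ since $y$ touches $I$, so we may assume that $x,y$ are adjacent. The subpath from either end of $P$ to the nearest neighbour of $y$ forms, with $x$ and $y$, a long hole shorter than $C$. So both these subpaths are even. Since $P$ is odd, the subpath between the first and last neighbours of $y$ is odd. If its length were at least three, rerouting the part $R$ of $D$ through $y$ would give a long even hole shorter than $D$. So it is an edge. This proves Lemma~\ref{peg}.
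\end{proof}

The next lemma is our reason for introducing guards.

\begin{lem}\label{fork}
Let $D$ be a guard, and let $y,y'\notin N[\partial D]$ be pegs such that $e(y),e(y')$ are disjoint. Then neither of the following holds.
\begin{enumerate}[(i)]
\item $y,y'$ have no common attachment, and they are the ends of an induced path $F$ of at most $t$ outer vertices, whose internal vertices have no attachments and lie outside $N[\partial D]$.
\item $y$ is big, $y,y'$ are nonadjacent, $y'$ has no attachment within distance one of a port of $y$, and both touch an arc $\Sigma\subseteq W_0$ with $|\Sigma|\le s$ for which $D$ is a guard.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that one of them holds. Let $w_1,w_2$ be the first and last vertices of $W^*$ that touch $\{y,y'\}$. In both cases each $w_i$ is adjacent to only one of $y,y'$. In case (i), let $w=w_1$. In case (ii), let $F$ be the induced $yy'$-path whose interior is a minimal subarc of $\Sigma$ touched by both.

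\claim{1}{In case (ii), some $w\in\{w_1,w_2\}$ is an end of $F^*$ or is at distance at least two from $F^*$.}
Otherwise each $w_i$ lies outside $F^*$ and is adjacent to an end $f_i$ of $F^*$. All attachments of $y,y'$ in $W^*$ then lie in $\{w_1,f_1,f_2,w_2\}$. The ports of $y$ are at least three apart in $W^*$, so each of $\{w_1,f_1\}$ and $\{w_2,f_2\}$ contains one. Hence $y'$ has no attachment in $W^*$, a contradiction. This proves (1).

\medskip
In case (ii), choose $w$ as in (1). In both cases $F^*$ is anticomplete to $D$. Let $H$ be the hole obtained from $D$ by replacing with $F$ the interior of the minimal subpath of $R$ containing $e(y)\cup e(y')$.

Walk along $C$ from $w$, in the direction leading away from the other attachments of $y,y'$ in $W^*$. Stop at the first vertex $m$ that touches $D$, possibly $w$ itself, and let $M$ be the arc traversed. Since $w\notin D$, the arc $M$ is disjoint from $D$. In particular the walk stops before reaching $R$, and so no vertex of $M\setminus\{w\}$ touches $\{y,y'\}$. The neighbours of $m$ in $D$ lie on the path $D\setminus R^*$, which is also a path of $H$. Let $d_1,d_2$ be the first and last of them on this path, and let $\theta\ge0$ be the length of the subpath between them.

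One of $y,y'$ is adjacent to $w$, and that vertex has exactly two neighbours in $D$, which are adjacent. So there are two holes $D_1,D_2$ through this vertex and $M$, where $D_i$ uses the edge $md_i$ and returns along $D$. Together they use each edge of $D$ once, except for one edge of $I^\circ$ and the $\theta$ edges between $d_1$ and $d_2$. Therefore
\[
|D|+|D_1|+|D_2|\equiv\theta+1\pmod2.
\]
Now consider $H$. Let $z=w$ if $w\in F^*$, and note that then $m\ne w$. Otherwise let $z$ be the member of $\{y,y'\}$ adjacent to $w$. The only edges between $M\setminus\{z\}$ and $H$ are one edge at $z$ and the edges from $m$ to $D\setminus R^*$. So there are two holes $H_1,H_2$ through $z$ and $M$, where $H_i$ uses $md_i$ and returns along $H$. This time only the $\theta$ edges between $d_1$ and $d_2$ are missed, and
\[
|H|+|H_1|+|H_2|\equiv\theta\pmod2.
\]
The six lengths have odd sum, so one of the six holes is even.

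Each of them contains a component of $R\setminus I^\circ$, and so is long. Each has at most $t+2$ outer vertices. The holes $D,H$ omit at least $\ell-\delta-s$ vertices of $W^*$, and the other four omit at least $\ell-1$ vertices of $R$. So all six are shorter than $C$, a contradiction. This proves Lemma~\ref{fork}.
\end{proof}

To {\em pin} a big peg $y$, we guess it, and mark $e(y)$ and the vertices within distance one of its ports. This costs $\OO(1)$.

\begin{lem}\label{far}
Let $\Sigma\subseteq W_0$ be an arc with at most $s$ vertices, or the empty set. At cost $\OO(t^4)$ we can mark some vertices and obtain a set $K$ of outer vertices such that
\begin{itemize}
\item no member of $K$ touches $\Sigma$, and all their attachments in $I$ are known; and
\item every live big peg not touching $\Sigma$ belongs to $N[K]$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\FF$ be the set of big pegs not touching $\Sigma$. Apply Lemma~\ref{cover1} to $\FF$, start with the set $K$ it provides, and pin its members. Partition the vertices of $W_0$ that lie in the five windows into $\OO(t^4)$ arcs with at most $s$ vertices each.

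For each such arc $\Sigma'$, take a guard $D$ for $\Sigma\cup\Sigma'$, guess $\partial D$, and add it to $K$. If some $y\in\FF\setminus N[\partial D]$ touches $\Sigma'$, pin one such $y$ and add it to $K$. By Lemma~\ref{fork}(ii), every live member of $\FF$ touching $\Sigma'$ now belongs to $N[K]$. This proves Lemma~\ref{far}.
\end{proof}

A workspace is {\em guarded} if it contains no big vertex and is disjoint from $N[\partial D]$ for some guard $D$.

\begin{lem}\label{workI}
At cost $\OO(t^4)$ we can obtain a guarded workspace that contains $I$ and is disjoint from $N[x]$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{far} with $\Sigma=\emptyset$. Take the live vertices outside $N[K\cup\{x\}]$, together with the known vertices of $I$. This workspace contains $I$, and by Lemma~\ref{peg} it contains no big vertex. It is guarded, since $P$ and $x$ form a guard. This proves Lemma~\ref{workI}.
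\end{proof}

\begin{lem}\label{workW}
Suppose that all of $P\setminus I^\circ$ is marked. Let $\Sigma\subseteq W_0$ be an arc with at most $s$ vertices, divided into $r$ subarcs of length at most $t$. At cost $\OO(t^4+r)$ we can obtain, for each of these subarcs, a guarded workspace containing it.
\end{lem}

\begin{proof}
Take $K$ from Lemma~\ref{far}, and guess $\partial D$ for a guard $D$ for $\Sigma$. The live vertices outside $N[K\cup\partial D]$ form a workspace $H$ containing $\Sigma$. By Lemmas~\ref{peg} and~\ref{far}, every big vertex of $H$ is a peg that touches $\Sigma$.

If one of the subarcs is touched by all big vertices of $H$, mark it. Then $H$ is guarded. Otherwise, for each subarc $A$ choose a big vertex $y_A$ of $H$ not touching $A$, and then pin all the vertices $y_A$. The workspace $H\setminus N[y_A]$ contains $A$, and by Lemma~\ref{fork}(ii) it has no big vertex. This proves Lemma~\ref{workW}.
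\end{proof}

\section{Reconstructing the arc $I$}

We first use lightest paths to reconstruct all but $\OO(\ell)$ vertices of $P$.

\begin{lem}\label{geodesic}
Let $J\subseteq P^\circ$ be an arc. Let $H$ be a workspace that contains $J$, is disjoint from $N[x]$, and has no big vertex touching $J$. At cost $\OO(1)$ we can either make $J$ known, or find a live rung with fewer than $|J|$ vertices that has one foot in $P^\circ$ and meeting $J$, and the other in $W^*$.
\end{lem}

\begin{proof}
Number the vertices of $P$ as $c_0,c_1,\dots$ in order.

\claim{1}{Let $F$ be a $c_pc_q$-path whose vertices are live, lie outside $N[x]$, and do not touch $W^*$. Then $F$ is not lighter than the $c_pc_q$-subpath of $P$.}
Otherwise the lightest path $P'$ in $G[V(P)\cup V(F)]$ between the ends of $P$ is lighter than $P$. It is induced, and it is long because the first $\ell$ vertices of $P$ are marked. So it forms long holes with $W$ and with $x$. These have different parity and are lighter than $C$, a contradiction. This proves (1).

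\medskip
If $J$ has length less than $20$, we guess it. Otherwise cover it by $\OO(1)$ subarcs of length $m=\lfloor|E(J)|/5\rfloor$. Guess the ends of each, and compute the lightest path in $H$ between them. We may assume that for some subarc, with ends $c_i$ and $c_j=c_{i+m}$, this path $Q$ is lighter than the subarc. By symmetry we may also assume that $c_{j+m}\in J$.

By (1), some vertex of $Q$ touches $W^*$. Let $f$ be the last such vertex on the way to $c_j$. It is outer, since it is not in $P^*$ and its successor does not touch $W^*$. Let $Q'$ be the part of $Q$ after $f$. If $v\in Q'$ is at distance $d$ from $c_j$ along $Q$, and $c_q$ is equal or adjacent to $v$, then (1) gives
\begin{equation}\tag{$*$}
|q-j|\le d+1\le m-1.
\end{equation}

Suppose first that $f$ does not touch $P$. Then it is minor by (A). Let $v$ be the first vertex of $Q'$ that touches $P$, let $d$ be as above, and let $Y$ be the $fv$-subpath of $Q$. All vertices of $Y$ are outer, and its internal vertices have no attachments. Since $v$ does not touch $W^*$, it is not a peg, so it is minor by Lemma~\ref{peg}. Now $|Y|\le m-d$. So by $(*)$, each attachment of $v$ lies between $c_i$ and $c_{j+m}$, at distance at least $|Y|-1$ from both. It is therefore at distance at least $|Y|+2$ from $W^*$. By Lemma~\ref{chord}, $Y$ is the required rung, and we obtain it from $Q$ by guessing its ends.

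Now suppose that $f$ touches $P$. Then it is major by (B), and so is a peg. If it touches $J$, it is not big, and so it is the required rung. Otherwise $e(f)$ is anticomplete to $Q'$ by $(*)$. One induced $fx$-path passes through a vertex of $e(f)$ and follows $P$ away from $J$. A second has its interior in the union of $Q'$ and the subpath from $c_j$ to the other end of $P$. By Lemma~\ref{biggap}, a third has its interior in $W^*$ and anticomplete to $P$. By $(*)$ and the choice of $f$, the three interiors are pairwise anticomplete. The first two paths are long, so this is a long theta, a contradiction. This proves Lemma~\ref{geodesic}.
\end{proof}

Lemma~\ref{geodesic} applies to each arc of $I^\circ$, with the workspace of Lemma~\ref{workI}. It also applies to each arc of $P^\circ\setminus I$, with the workspace of all live vertices outside $N[x]$, because the big vertices there are pegs.

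\begin{lem}\label{most}
At cost $\OO(t^9)$ we can make all of $P$ known, except possibly for an arc $Z\subseteq I^\circ$ with at most $2\ell+2$ vertices.
\end{lem}

\begin{proof}
Apply Lemma~\ref{geodesic} to $I^\circ$ and to the components of $P^\circ\setminus I$. We may assume that this yields a rung. Block it, and let $Z_1$ consist of the vertices of $P^\circ$ within distance $\ell$ of its foot in $P^\circ$. By Lemma~\ref{tworungs}, if a live rung has a foot in $P^\circ$, that foot lies in $Z_1$. So $\OO(1)$ further applications of Lemma~\ref{geodesic} make $P^\circ\setminus Z_1$ known.

Partition $Z_1\setminus I$ into $\OO(t^9)$ arcs with at most $t$ vertices each, and apply Lemma~\ref{geodesic} to them. By (A) no rung results, so these arcs become known. Take $Z=Z_1\cap I$. This proves Lemma~\ref{most}.
\end{proof}

A lightest path between two vertices of $Z$ may still use rungs, and so have neighbours in $W$. We deal with this by reconstructing each piece of $Z$ together with the piece of $W$ opposite it.

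\begin{theorem}\label{arc}
At cost $\OO(t^9)$, and in time $\OO(|G|^{s+\OO(1)})$ per run, we can make $I$ known.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{most}, and mark $P\setminus Z$. Then repeat the following for as long as possible. Guess a live small rung with one foot in $Z$ and the other in $W^*$, whose foot in $Z$ is at distance at least $t^5$ from the feet in $Z$ of the rungs already chosen. Block it, and mark all vertices within distance $2t$ of its feet. We choose $\OO(t^5)$ rungs, at total cost $\OO(t^6)$. Lemma~\ref{tworungs} gives:

\claim{1}{No two chosen rungs cross, and no live small rung crosses a chosen rung.}
Order the chosen rungs along $Z$. The feet of two consecutive ones are joined by minimal arcs $\Pi\subseteq Z$ and $\Sigma\subseteq W^*$. We call $\Pi\cup\Sigma$ a {\em cell}, and the two rungs its {\em boundary rungs}. A cell is {\em narrow} if it has at most $s$ vertices. By Lemma~\ref{tworungs} applied to the first and last rungs, the cells have fewer than $\ell$ vertices in total. So at most $t^4$ cells are not narrow.

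The vertices of $Z$ at distance more than $t^5+1$ from all chosen feet can be partitioned into $\OO(t^9)$ arcs with at most $t$ vertices each. Since no further rung can be chosen, Lemma~\ref{geodesic} makes these arcs known. Only $\OO(t^4\cdot t^5)$ other vertices of $Z$ lie outside narrow cells, and we guess them.

It remains to reconstruct each narrow cell $\Pi\cup\Sigma$. The ends of $\Sigma$ lie in $W_0$, and $\Sigma$ has too few vertices to contain $\Lambda$, so $\Sigma\subseteq W_0$. Divide $\Pi$ and $\Sigma$ into as few subarcs of length at most $t$ as possible, and guess the ends of the subarcs. Lemmas~\ref{workI} and~\ref{workW} provide a guarded workspace for each subarc. There are $\OO(t^5)$ cells and $\OO(t^9)$ subarcs in all, so the total cost is $\OO(t^9)$.

A {\em filling} of the cell replaces each subarc by a path in its workspace, with the same ends and length, in such a way that $\Pi$ and $\Sigma$ become two anticomplete induced paths. The cell is a filling of itself. We find the lightest filling by brute force, in time $\OO(|G|^{s+\OO(1)})$. We must show that it is the cell.

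\claim{2}{Let $F$ be an induced path of at most $t$ outer vertices in a guarded workspace. If $F$ has an attachment in the cell, then all its attachments are in the cell.}
Take a counterexample with $F$ minimal. Attachments inside and outside the cell are separated by marked vertices, and are at distance more than $4t$. If $|F|=1$, its vertex is major and not big. So it is a small rung with one foot in the cell and one outside, and it crosses a boundary rung, contrary to (1).

Thus $|F|\ge2$. One end of $F$ has all its attachments in the cell, the other has all its attachments outside, and the internal vertices have none. If both ends are minor, then $F$ is a small rung by Lemma~\ref{chord}, again contrary to (1). If both are major, they are pegs by Lemma~\ref{peg}, contrary to Lemma~\ref{fork}(i).

So one end $y$ is a one-vertex rung, and the other end $z$ is minor. By (1), there is a boundary rung $Y$ such that the attachments of $z$ lie in one side $S$ of $Y$, and those of $y$ lie in the other. The side $S$ contains the first or the last $\ell$ vertices of $P$, and these are marked. Hence there is a long subarc $A$ of $S$, from an end $a$ of $S$ to an attachment of $z$, that contains no other attachment of $z$.

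Let $E$ be the even hole given by Lemma~\ref{tworungs} for $Y$ and $y$. The vertex $a$ has exactly two neighbours in $E$, namely an end of $Y$ and the other vertex of the foot containing $a$, and they are adjacent. So the two induced $ay$-paths with interior in $E$ have total length $|E|+1$, and hence different parity. Each of them forms a long hole with $A$ and $F$. These holes have at most $2t$ outer vertices, and they omit a side of $y$, which has at least $\ell-1$ vertices. So both are shorter than $C$, a contradiction. This proves (2).

\medskip
Let $Q$ be the path replacing some subarc in the lightest filling. Its ends are in the cell, and its length is at most $t$. It cannot leave the cell along an edge of $C$, since it would then have to pass through $2t$ marked vertices. So by (2), all its vertices in $C$, and all attachments of its outer vertices, lie in the cell. Replacing the cell in $C$ by the lightest filling therefore gives a hole of length $L$ that is no heavier than $C$. This hole is $C$, so the filling is the cell. This proves Theorem~\ref{arc}.
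\end{proof}

\section{Reconstructing a clean hole}

We now drop the assumptions of Section~\ref{sec:clean}. Once $I$ is marked, only rungs that are not small can cause trouble.

\begin{theorem}\label{finish}
If no major vertex and no small rung is live, we can make $C$ known at cost $\OO(t^9)$.
\end{theorem}

\begin{proof}
Call an arc {\em straight} if it is the lightest live path between its ends. A straight arc can be made known at cost $\OO(1)$. So if every arc of length at most $L/100$ is straight, we can make $C$ known at cost $\OO(1)$. Otherwise let $J$ be a shortest arc that is not straight, of length $m\le L/100$. Guess its ends, and compute the lightest live path $Q$ between them.

\claim{1}{Either some subpath of $Q$ is a rung, or $5m+1\ge\ell$ and we can make $C$ known at cost $\OO(1)$.}
Suppose that no subpath is a rung. For each vertex $v$ of $Q$ that touches $C$, let $\phi(v)$ be the shortest arc containing its neighbours in $C$. This has length at most two. Let $u,v$ be consecutive such vertices, at distance $d$ along $Q$. If either is in $C$, then $\phi(u)$ meets $\phi(v)$. Otherwise $\phi(u),\phi(v)$ are at distance at most $d+2$, by Lemma~\ref{chord}. Since $d+4\le5d$, all the arcs $\phi(v)$ lie in one arc $A$ of length at most $5m+2$. It contains the ends of $J$, and hence contains $J$.

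Let $X$ be the lightest path in $G[V(A)\cup V(Q)]$ between the ends of $A$. It is lighter than $A$, and $X^*$ is anticomplete to $C\setminus A$. So replacing $A$ by $X$ in $C$ gives a lighter long hole, and therefore $X,A$ have different parity. With $C\setminus A^*$ they form a long jewel of order $|A|$. Hence $|A|\ge\ell+2$, and $5m+1\ge\ell$.

Extend $A$ and $X$ at one end by the next $\ell$ edges of $C$, obtaining induced paths $A'$ and $X'$. The arc $A'$ is the union of $\OO(1)$ arcs of length less than $m$, which are straight. So we can make $A'$ known and compute $X'$ at cost $\OO(1)$. Compute the lightest live path $B$ between the ends of $A'$ whose interior is anticomplete to the interiors of $A'$ and $X'$. The rest of $C$ is one such path. If $B$ were lighter, then $B\cup A'$ and $B\cup X'$ would be long holes of different parity, both lighter than $C$. So $C=A'\cup B$. This proves (1).

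\medskip
We may assume that $Q$ contains a rung $Y$. Since $Y$ is not small, $m>t$, and so every arc of length at most $t$ is straight. Block $Y$. Using $\OO(t^9)$ straight arcs, make known all vertices within distance $\ell$ of one foot of $Y$, and mark them. By Lemma~\ref{tworungs}, no rung is now live. Repeating the argument from the beginning therefore makes $C$ known. This proves Theorem~\ref{finish}.
\end{proof}

\section{The main algorithm}

We can now prove Theorem~\ref{main}, in the following form.

\begin{theorem}\label{main2}
For every sufficiently large even $\ell$, some algorithm behaves as follows.
\begin{description}
\item[Input:] A graph $G$.
\item[Output:] Whether or not $G$ has a long even hole.
\item[Running time:] $\OO(|G|^{2\ell+\OO(\ell^{9/10})})$.
\end{description}
\end{theorem}

\begin{proof}
Use Theorem~\ref{prospect} to test whether $G$ is a prospect, and search by brute force for a long even hole of length at most $2\ell+10$. If $G$ is not a prospect, or has such a hole, answer yes. Otherwise carry out the following steps for every sequence of guesses. As before, we describe the correct run, supposing that $G$ has a long even hole and that $C$ is the lightest.

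\begin{description}
\item[Step 1:] If there is a small rung, guess one and block it, and let $I_0$ be the arc of vertices within distance $\ell$ of one of its feet. Otherwise let $I_0$ be any arc with $2\ell+2$ vertices. By Lemma~\ref{tworungs}, every live small rung has a foot in $I_0$. (The vertices of $I_0$ are not guessed in this step.)

\item[Step 2:] If $\tau(\XX(I_0))\le3000\delta$, let $I=I_0$. Otherwise let $I\supseteq I_0$ be an arc with $\tau(\XX(I))=3000\delta$. Such an arc exists, since adding a vertex to $I$ lowers $\tau(\XX(I))$ by at most one, and $\XX(I)$ is empty when $I$ omits only three vertices of $C$. Mark a set of at most $3000\delta$ vertices of $C$ touched by every member of $\XX(I)$. Now (A) holds.

\item[Step 3:] If $I=I_0$, guess $I$. Otherwise take $x,\Lambda$ from Lemma~\ref{guards}, guess $x$, and mark the vertices listed in (B). If $I^\circ=\emptyset$, then $I$ is now known. If not, apply Theorem~\ref{arc}.

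\item[Step 4:] Mark $I$. By (A), no major vertex and no small rung is live. Apply Theorem~\ref{finish}, and check whether the result is a long even hole of $G$.
\end{description}

We answer yes if some run passes the final check, and no otherwise. A positive answer is certainly right. If $G$ has a long even hole, the correct run produces $C$, so a negative answer is right too.

In Step 3 we guess either the $2\ell+2$ vertices of $I_0$, or the $2\ell+\OO(\delta)$ vertices needed for (B), but not both. Everything else costs $\OO(t^9)$. So we need only consider runs of cost $2\ell+\OO(t^9)$. Apart from the search for fillings, a run performs set operations and lightest-path computations, and their number is bounded in terms of $\ell$. Each run therefore takes time $\OO(|G|^{s+\OO(1)})$. Since $s\le t^9=\OO(\ell^{9/10})$, the total time is as claimed. This proves Theorem~\ref{main2}, and with it Theorem~\ref{main}.
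\end{proof}

\end{document}
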